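\documentclass{article}
\usepackage{times,amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Sharp Bandwidth and Tail Thresholds for Adaptivity in Kernel and Distance based High Dimensional Two Sample Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian-kernel maximum mean discrepancy (gMMD) and the energy distance (eED) can detect any difference between two distributions. Ramdas, Reddi, P\'oczos, Singh and Wasserman showed that, at very large bandwidths, such tests are also as powerful against a high-dimensional mean shift as the Chen--Qin test (CQ), which is designed for that alternative. Later work reached bandwidths of the usual order, assuming eight or more moments, a bounded spectrum and a polynomial bound on the sample size. We find the thresholds at which this adaptivity ends. Write $\Sigma$ for the covariance of the noise $\xi$, and $\gamma$ for the bandwidth.
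\begin{enumerate}
\item[(a)] For noise generated by independent factors with four moments, gMMD and CQ make the same decision with probability tending to one whenever $\gamma^2\gg\|\Sigma\|_F$. There is no condition on $\Sigma$, the dimension or the shift.
\item[(b)] This range is sharp. At $\gamma^2\asymp\|\Sigma\|_F$ we compute the power, which is strictly smaller. For Gaussian noise without a dominant eigenvalue, gMMD is exactly minimax above this scale and has trivial worst-case power below it.
\item[(c)] The data-driven median heuristic and eED lose nothing under the thin-shell condition $\Var\|\xi\|=o(\|\Sigma\|_F)$ and mild regularity, with no factor model. For i.i.d.\ coordinates, gMMD at the median scale is adaptive if and only if their tails are $o(t^{-3})$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Given independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$ in $\R^d$, one may test against two kinds of alternatives:
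\begin{align*}
\text{general differences \textbf{(GDA)}:}\quad & P\ne Q,\\
\text{mean differences \textbf{(MDA)}:}\quad & \delta:=\mu_P-\mu_Q\neq 0 .
\end{align*}
A user of a GDA test would like to know what its generality costs when $Q$ is just a translate of $P$. \citet{R15} proved that it can cost nothing. Their main theorem gives gMMD the asymptotic power of the MDA test of \citet{CQ}, provided that $\gamma^2\gg\Tr\Sigma$, the signal is weak, $n$ is at most polynomial in $d$, and the noise has eight moments and exponentially concentrated distances. The bandwidth condition excludes the median heuristic, and its analogue for distances excludes eED itself. They conjectured that these cases are covered too, and that the conditions on the signal and on $n$ can be relaxed.

This paper asks: \emph{for which bandwidths and which noise distributions does the adaptivity hold?} The critical squared bandwidth turns out to be $\|\Sigma\|_F$. For identity covariance this is $\sqrt d$, far below the value $2d$ of the median heuristic. Both small bandwidths and heavy tails cause failure through fluctuations of the norms of the observations, which add a $\chi^2_1$ term to the null distribution.

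\paragraph{Paper Outline.} Section \ref{sec:tests} defines the tests, and Section \ref{sec:open} compares our results with earlier work. Section \ref{sec:main} states the adaptivity theorems, and Section \ref{sec:lower} shows that they are sharp. Section \ref{sec:proofs} contains the proofs.

\paragraph{Notation.} Limits are taken as $n\to\infty$. The dimension, distributions and kernels may depend on $n$, but the level $\alpha\in(0,1)$ is fixed. For the common covariance $\Sigma\ne0$, put
\[
T=\Tr\Sigma,\qquad F=\|\Sigma\|_F,\qquad \lambda=\|\Sigma\|_\op,\qquad \tau=\frac{n\|\delta\|^2}{\sqrt8\,F}.
\]
Thus $\lambda\le F\le T$ and $F^2\le\lambda T$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_q$ for $L^q$ norms. The letter $N$ denotes a standard normal vector, $N_1,N_2,\dots$ are independent standard normals, and $\Phi(z_\alpha)=1-\alpha$. Constants $c,C>0$ do not depend on $n$, and $a\asymp b$ means $cb\le a\le Cb$.

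\section{MDA Tests and Kernel/Distance-based GDA Tests}\label{sec:tests}

For an even function $k$ on $\R^d$ and independent uniform signs $\sigma_i$, let
\begin{gather*}
h_{ij}=k(X_i-X_j)+k(Y_i-Y_j)-k(X_i-Y_j)-k(X_j-Y_i),\\
U_k=\frac1{n(n-1)}\sum_{i\ne j}h_{ij},\qquad U_k^\sigma=\frac1{n(n-1)}\sum_{i\ne j}\sigma_i\sigma_jh_{ij}.
\end{gather*}
The test $\eta_k\in\{0,1\}$ rejects when $U_k$ exceeds the $(1-\alpha)$-quantile of $U_k^\sigma$ given the data. Its power is $\phi_k=\E\eta_k$. Flipping $\sigma_i$ amounts to swapping $X_i$ and $Y_i$, so this is a permutation test and has level at most $\alpha$ for every $n$ \citep[see][]{FLLR}. It is unchanged if $k$ is shifted or multiplied by a positive constant.

\textbf{Tests for MDA.} The choice $k(w)=-\|w\|^2/2$ gives $h_{ij}=(X_i-Y_i)^T(X_j-Y_j)$. This is the form $U_{CQ}$ of the Chen--Qin statistic used by \citet{R15}.

\textbf{Tests for GDA.} The gMMD test $\eta_\gamma$ of \citet{G12} uses $k(w)=\exp(-\|w\|^2/\gamma^2)$. The \emph{median heuristic} takes $\gamma^2$ to be the median squared distance in the pooled sample. Swaps do not change this value, so the level is preserved. The eED test of \citet{SR} and \citet{BF} uses $k(w)=-\|w\|$.

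More generally, call $k$ \emph{admissible} if, up to shift and scale,
\begin{equation}\label{eq:adm}
k(w)=k_f(w):=-Tf\Big(\frac{\|w\|^2}{2T}\Big),\qquad f(r)=\int_{[0,\infty)}\frac{1-e^{-ar}}{a}\,e^a\,\pi(da),
\end{equation}
where $\pi$ is a probability measure and $f'(r)\le Lr^{-1/2}$ on $(0,1]$ for a fixed $L$. The integrand at $a=0$ is $r$. So $f$ is a Bernstein function with $f'(1)=1$. Examples are CQ, eED (with $f(r)=2\sqrt r$), the Gaussian and Laplace kernels with $\gamma^2\ge cT$, and the modified distances $\sqrt{\gamma^2-2T+\|w\|^2}$ of \citet{R15} for all $\gamma^2\ge2T$.

We say that a test $\eta$ is \emph{equivalent} to CQ if $\sup_\delta\Pb(\eta\ne\eta_{CQ})\to0$, and that it \emph{dominates} CQ if $\sup_\delta\Pb(\eta<\eta_{CQ})\to0$. Equivalence is stronger than equality of asymptotic power.

\section{Open Questions and Summary of Results}\label{sec:open}

\paragraph{Q1.} Are the median heuristic and eED adaptive, whatever the relation between $n$ and $d$?

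\textit{Explanation [Q1].} The closest work is \citet{YZ}. They treat smooth radial kernels and eED at deterministic $\gamma^2\asymp d$, for independent factors with eight moments, $\lambda=O(1)$ and $T\asymp d$. Their null limit theorem holds at all growth rates. Their limit theorem under local alternatives needs $n=o(d)$, or else $n=o(d^{\,l-1})$ together with $4l$ moments and a further condition. \citet{GS} prove null normality and consistency results without a factor model. Both papers allow unequal sample sizes and alternatives other than shifts, which we do not. Related linearization results appear in \citet{EK}, \citet{ZS}, \citet{CZ} and, for independence testing, \citet{HS}.

\textit{Result [Q1].} Yes (Theorem \ref{thm:median}). We need no factor model, no bounded spectrum, and no bound on $n$ or $\delta$. For eED the unconditional statement is domination, and we show that equality can fail.

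\paragraph{Q2.} How small can the bandwidth be?

\textit{Explanation [Q2].} The power comparisons above stop at $\gamma^2\asymp T$. \citet{HLDG} approximate general U-statistics by Gaussian quadratic forms, and their moment calculations for spherical Gaussian data change behaviour at $\gamma^2\asymp\sqrt d$. We know of no earlier comparison with CQ below the median scale.

\textit{Result [Q2].} Adaptivity holds for $\gamma^2\gg F$ (Theorem \ref{thm:small}). It fails at $\gamma^2\asymp F$, where we find the limiting power (Theorem \ref{thm:exact}).

\paragraph{Q3.} How heavy can the tails be?

\textit{Explanation [Q3].} CQ needs little more than a variance, and the Gaussian kernel is bounded. One might therefore expect tails to be irrelevant.

\textit{Result [Q3].} They are not. At the median scale the critical tail index is three (Corollary \ref{cor:tails}).

\paragraph{Q4.} Which bandwidths are minimax optimal?

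\textit{Explanation [Q4].} \citet{R15} adapt a lower bound of \citet{IS} to $\Sigma=\sigma^2I$. For general $\Sigma$, separation rates are studied by \citet{BlF}.

\textit{Result [Q4].} For Gaussian noise with $\lambda=o(F)$, gMMD attains the exact minimax power if and only if $\gamma^2\gg F$ (Theorem \ref{thm:minimax}).

\section{Adaptivity of gMMD and eED to MDA}\label{sec:main}

Each result uses only some of the following assumptions.

\paragraph{[B1] Location model.} $X_i=\mu_P+\xi_i$ and $Y_i=\mu_Q+\xi_i'$, where all the $\xi_i,\xi_i'$ are independent copies of a centered vector $\xi$ with covariance $\Sigma$. For two independent copies $\xi,\xi'$ we write
\[
V=\xi^T\xi',\qquad W=\xi-\xi',\qquad R=\|W\|^2/(2T).
\]

\paragraph{[B2] Inner products.} The variables $V^2/F^2$, which have mean one, are uniformly integrable.

\paragraph{[B3] Thin shell.} $F=o(T)$ and $\Var\|\xi\|=o(F)$.

\paragraph{[B4] Independent factors.} $\xi=\Gamma Z$, where the $Z_j$ are independent with mean $0$ and variance $1$, and $\E|Z_j|^p\le C$ for a fixed $p\in(2,4]$. With $\Pi=\Gamma^T\Gamma$ and $m(y)=\min(|y|,y^2)$, put
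\[
\kappa(t)=t^2F^2+\sum_j\E\, m(t\,\Pi_{jj}Z_j^2).
\]

\paragraph{[B5] No dominant eigenvalue.} $\lambda=o(F)$, or equivalently $\Tr\Sigma^4=o(\Tr^2\Sigma^2)$.

\medskip
For kernels with a cusp at the origin we also consider the small-ball condition
\begin{equation}\label{eq:S}
\E\big[(R+F/(nT))^{-1/2};\,R\le1/2\big]\to0 .
\end{equation}

\begin{proposition}\label{prop:ass}
(a) [B4] implies [B2]. If also $F=o(T)$ and $\sup_{n,j}t^3\,\Pb(|Z_j|>t)\to0$ as $t\to\infty$, then [B3] holds.

(b) If $F=o(T)$, then \eqref{eq:S} holds for Gaussian noise. It also holds under [B4] with $p=4$ and $\log n=o(T/\lambda)$.

(c) In the location model, the assumptions of \citet{R15} imply [B2], [B3], [B5] and \eqref{eq:S}.
\end{proposition}

The benchmark is the following version of the theorem of \citet{CQ}. See \citet{WX} for randomized CQ tests under general covariances.

\begin{proposition}\label{prop:cq}
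Under [B1], [B2] and [B5], $\phi_{CQ}=\Phi(\tau-z_\alpha)+o(1)$ uniformly in $\delta$.
\end{proposition}

The longer power formula in \citet{R15} equals this up to $o(1)$, since $n\delta^T\Sigma\delta/F^2=o(\tau)$. Our two adaptivity theorems do not need [B5], so they also cover non-normal null limits.

\begin{theorem}\label{thm:median}
Assume [B1], [B2] and [B3].
\begin{enumerate}
\item[(a)] gMMD with the median heuristic is equivalent to CQ.
\item[(b)] Every admissible test dominates CQ. It is equivalent to CQ if $f'(0+)=O(1)$ or if \eqref{eq:S} holds.
\end{enumerate}
In particular, gMMD is equivalent to CQ for every deterministic $\gamma^2\ge cT$, and eED always dominates CQ.
\end{theorem}

\begin{remark}\label{rem:cube}
Condition \eqref{eq:S} cannot simply be dropped. Let $\xi$ be uniform on $\{\pm1\}^d$, with $d\to\infty$, $n\gg4^d$ and $\|\delta\|^2=1/n$. Then $\phi_{CQ}\to\alpha$. For eED, normalized as in \eqref{eq:adm}, the atom $\Pb(W=0)=2^{-d}$ gives $\E U_k\ge\sqrt d\,2^{-d}\|\delta\|$. By Lemmas \ref{lem:compare}(b) and \ref{lem:radial}(a), its power tends to one.
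\end{remark}

For independent factors the bandwidth can be much smaller. From now on put
\[
\theta=2/\gamma^2,\qquad s=\theta^2F^2=4\Tr\Sigma^2/\gamma^4 .
\]

\begin{theorem}\label{thm:small}
Assume [B1] and [B4]. If $\kappa(\theta)=o(\theta F)$, then gMMD is equivalent to CQ. In particular, for $p=4$ this is so whenever
\[
\gamma^2/\|\Sigma\|_F\to\infty ,
\]
with no condition on $\Sigma$, $d$ or $\delta$.
\end{theorem}

\begin{remark}
\citet{R15} reject when $U_k$ exceeds $z_\alpha$ null standard deviations. For deterministic kernels, the proofs of Theorems \ref{thm:median} and \ref{thm:small} give the null variance $(8+o(1))F^2/n^2$, so under [B5] both theorems hold for that rule too. Hence Theorem \ref{thm:median}(b) contains their Theorems 2 and 3 for the location model, together with the conjectured extensions.
\end{remark}

\section{Lower Bounds and the Loss of Adaptivity}\label{sec:lower}

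Define
\[
v=\frac{\Var(e^{-\|\xi\|^2/\gamma^2})}{(\E e^{-\|\xi\|^2/\gamma^2})^2},\qquad
\zeta=\frac{v}{\sqrt{2s}}(N_1^2-1)+(1+v)\sqrt{\frac{e^s-1}{s}}\,N_2 .
\]
Let $\beta_{s,v}(\tau)$ be the probability that $\zeta+\tau$ exceeds the $(1-\alpha)$-quantile of $\zeta$.

\begin{theorem}\label{thm:exact}
Assume [B1], [B4], [B5], $\kappa(\theta)=O(1)$, and $ns^{1+c}\to\infty$ for some $c>0$. Then, uniformly for bounded $\tau$,
\[
\phi_\gamma=\beta_{s,v}(\tau)+o(1).
\]
For fixed $\tau>0$, this tends to $\Phi(\tau-z_\alpha)$ if $s\to0$ and $v/\sqrt s\to0$. Otherwise its lower limit is strictly smaller. If $v/\sqrt s\to\infty$, it tends to $\alpha$.
\end{theorem}

When $p=4$ and $\gamma^2\asymp F$, the conditions on $\kappa$ and $n$ hold automatically. So under [B5], every noise law with four moments suffers a strict loss at this scale. For Gaussian noise we can treat all bandwidths.

\begin{theorem}\label{thm:minimax}
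Assume [B1] and [B5], with Gaussian $\xi$. Fix $\tau_0>0$, and let $\underline\phi(\eta)$ be the infimum of the power of $\eta$ over all means with $\tau\ge\tau_0$. Every test of asymptotic level $\alpha$ satisfies $\limsup\underline\phi(\eta)\le\Phi(\tau_0-z_\alpha)$. Moreover,
\[
\underline\phi(\eta_\gamma)\ \begin{cases}
\to\Phi(\tau_0-z_\alpha) & \text{if }\gamma^2/F\to\infty,\\[2pt]
\to\beta_{s_0,\,e^{s_0/2}-1}(\tau_0)<\Phi(\tau_0-z_\alpha)&\text{if } s\to s_0\in(0,\infty),\\[2pt]
\le\alpha+o(1)&\text{if }\gamma^2/F\to0 .
\end{cases}
\]
Thus gMMD is asymptotically minimax if and only if $\gamma^2/F\to\infty$.
\end{theorem}

\begin{remark}
The last case needs some restriction on the noise. In the example of Remark \ref{rem:cube}, $\E U_k\to2^{1-d}$ as $\gamma\to0$. By Lemma \ref{lem:compare}(b), a small enough bandwidth then has power tending to one.
\end{remark}

\subsection{The Special Case of i.i.d.\ Coordinates}

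\begin{corollary}\label{cor:tails}
Let the coordinates of $\xi$ be independent copies of a fixed standardized variable $Z$, with $\E|Z|^p<\infty$ for some $p>2$, and let $d\to\infty$.
\begin{enumerate}
\item[(a)] gMMD with $\gamma^2=2d$ is equivalent to CQ along every sequence $(n,d)\to\infty$ if and only if $t^3\,\Pb(|Z|>t)\to0$. If this tail condition fails, gMMD has strictly smaller limiting power along some sequence.
\item[(b)] Suppose $\Pb(|Z|>t)\asymp t^{-\nu}$ with $2<\nu<4$. Then gMMD is equivalent to CQ if $\gamma^2\gg d^{1/(\nu-2)}$. If $n$ is at least a large enough power of $d$ and $\tau>0$ is fixed, it loses power when $\gamma^2\asymp d^{1/(\nu-2)}$, and its power tends to $\alpha$ when $d^{2/\nu}\le\gamma^2\ll d^{1/(\nu-2)}$.
\end{enumerate}
\end{corollary}

For example, with Student $t_\nu$ coordinates the median scale costs nothing if $\nu>3$. If $2<\nu<3$, it can lose all power against shifts that CQ detects with probability $0.99$. Our necessity results concern deterministic bandwidths. We do not prove that the tail condition is necessary for eED or for the empirical median.

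\section{Proofs}\label{sec:proofs}

Uniformity in $\delta$ is proved by taking arbitrary sequences and passing to subsequences. We may therefore assume that either $\tau\to\infty$, or $\tau$ has a finite limit. We call the latter the \emph{local case}. In it, $\|\delta\|^2=O(F/n)$.

\subsection{Calibration and comparison with CQ}

Let $\tilde k(\xi,\xi')$ be $k(W)$ minus its two conditional means plus its mean. This double centering is an $L^2$ contraction, and it removes all terms of the form $a(\xi)+a(\xi')$. Put
\[
\Delta_k=k(W)-k(W+\delta),\qquad \mu_k=\E U_k=2\E\Delta_k .
\]
Then $h_{12}$ is the sum of two independent copies of $\Delta_k$ and the degenerate kernel
\[
h^0_{12}=\tilde k(\xi_1,\xi_2)+\tilde k(\xi_1',\xi_2')-\tilde k(\xi_1,\xi_2')-\tilde k(\xi_2,\xi_1').
\]
As an operator, $h^0$ has eigenvalues twice those of $\tilde k$, with eigenfunctions $(e(\xi)-e(\xi'))/\sqrt2$. The usual variance bounds for U-statistics give
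\begin{equation}\label{eq:basic}
\|U_k-\mu_k\|_2\le\frac4n\|\tilde k\|_2+\frac2{\sqrt n}\|\Delta_k\|_2,\qquad
\|U_k^\sigma\|_2\le\frac4n\big(\|\tilde k\|_2+\|\Delta_k\|_2\big),
\end{equation}
where the terms in $\Delta_k$ bound the difference from the statistics built on $h^0$. For CQ we have $\tilde k=V$ and $\Delta_k=W^T\delta+\|\delta\|^2/2$. Applying \eqref{eq:basic} to a difference of kernels shows that, in the local case,
\begin{equation}\label{eq:L}
\|\tilde k-V\|_2=o(F)\quad\text{and}\quad\|\Delta_k-W^T\delta\|_2=o(F/\sqrt n)
\end{equation}
imply
\begin{equation}\label{eq:lin}
U_k-\mu_k=U_{CQ}-\|\delta\|^2+o_P(F/n),\qquad U_k^\sigma=U_{CQ}^\sigma+o_P(F/n).
\end{equation}

The first lemma is a Lindeberg replacement of a known type; compare \citet{HLDG} and \citet{CH}. We include a proof to cover our weak moment assumptions. For a symmetric degenerate kernel $g=\sum_l\ell_le_l\otimes e_l$ and a centered function $\psi=\sum_lc_le_l$, with $(e_l)$ orthonormal, let
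\[
J(g,\psi)=\sum_l\big[\ell_l(N_l^2-1)+c_lN_l\big].
\]

\begin{lemma}\label{lem:chaos}
Let $D_1,\dots,D_n$ be i.i.d. Suppose that $\|g\|_2+\|\psi\|_2=O(1)$ and that, for every $\eps>0$,
$\E[g^2;|g|>\eps\sqrt n]+\E[\psi^2;|\psi|>\eps\sqrt n]\to0$. Then the characteristic functions of $J(g,\psi)$ and
\[
S=\frac1n\sum_{i\ne j}g(D_i,D_j)+\frac1{\sqrt n}\sum_i\psi(D_i)
\]
differ by $o(1)$. Also, if $\Var J\asymp1$, every weak limit of $J$ is atomless and its support is an interval.
\end{lemma}

\begin{proof}
Realize $J$ as a sum of Wiener--It\^o integrals. Then $S$ and $J$ are both linear in $(g,\psi)$, with $L^2$ norm at most $\sqrt2\|g\|_2+\|\psi\|_2$. After truncating at a level $o(\sqrt n)$ and recentering, we may assume $\|g\|_3^3+\|\psi\|_3^3=o(\sqrt n)$. After conditioning on a fine finite partition, we may assume $g(D_i,D_j)=y_i^T\Lambda y_j$ and $\psi(D_i)=c^Ty_i$, where the $y_i$ are centered finite-dimensional vectors with identity covariance.

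Replace the $y_i$ one at a time by standard normal vectors. The sum $S$ is affine in $y_i$, with linear part $A_i=\frac2n\sum_{j\ne i}y_i^T\Lambda y_j+n^{-1/2}c^Ty_i$. Replacing one or both vectors in $y_i^T\Lambda y_j$ by normal ones leaves an $L^3$ norm of at most $C\|g\|_3$, and similarly for $\psi$. The Marcinkiewicz--Zygmund inequality, given $y_i$, yields $\E|A_i|^3\le Cn^{-3/2}(\|g\|_3^3+\|\psi\|_3^3)$. The first two moments match, so the total error in the characteristic function is $o(1)$. For normal $y_i$ and $\bar y=n^{-1/2}\sum y_i$, we have $S=\bar y^T\Lambda\bar y+c^T\bar y-\Tr\Lambda+O_P(n^{-1/2})$, which proves the first claim.

For the second, order the summands of $J$ by decreasing variance and pass to a subsequence on which all coefficients converge. The limit is a series of the same form plus an independent normal variable. It is nonconstant, since fourth moments are bounded. Each nonconstant summand is atomless with interval support, and so the sum is too.
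\end{proof}

\begin{lemma}\label{lem:crit}
Suppose $g=h^0/c_n$ satisfies the conditions of Lemma \ref{lem:chaos}, $\|g\|_2\asymp1$, and $J(g,0)$ converges weakly to a law with $(1-\alpha)$-quantile $q$. If $nU^\sigma/c_n=n^{-1}\sum_{i\ne j}\sigma_i\sigma_jg_{ij}+o_P(1)$, then the conditional $(1-\alpha)$-quantile of $nU^\sigma/c_n$ tends to $q$ in probability.
\end{lemma}

\begin{proof}
We use the device of \citet{H52}. Let $\sigma'$ be an independent copy of $\sigma$, and append $\sigma_i,\sigma_i'$ to the $i$-th pair of observations. The kernel $\sigma_1\sigma_2g$ has eigenvalues $\ell_l$, and $(\sigma_1\sigma_2-\sigma_1'\sigma_2')g$ has eigenvalues $\pm\ell_l$. By Lemma \ref{lem:chaos}, the conditional characteristic function of $nU^\sigma/c_n$ has mean tending to that of the limit law, and variance tending to zero. So the conditional law converges weakly in probability. The limiting quantile is unique because the support is an interval.
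\end{proof}

For an event $A$ determined by $\xi$, with copy $A'$ determined by $\xi'$,
\[
\E[(\delta^T\xi)^2;A]\le\|\delta\|^2\,\big\|\E[\xi\xi^T;A]\big\|_F=\|\delta\|^2\,\E[V^2;A\cap A']^{1/2}.
\]
Hence [B2] implies that
\begin{equation}\label{eq:ui}
(W^T\delta)^2/(F\|\delta\|^2)\ \text{ is uniformly integrable.}
\end{equation}

\begin{lemma}\label{lem:compare}
Assume [B1].
\begin{enumerate}
\item[(a)] Assume [B2] and the local case, and let $U^\sigma=U_{CQ}^\sigma+o_P(F/n)$. If $U\ge U_{CQ}-o_P(F/n)$, then the test $\eta$ based on $U$ has $\Pb(\eta<\eta_{CQ})\to0$. If $U=U_{CQ}+o_P(F/n)$, then $\Pb(\eta\ne\eta_{CQ})\to0$.
\item[(b)] If $k$ is Gaussian or admissible and $n\mu_k/\|\tilde k\|_2\to\infty$, then $\phi_k\to1$. In particular, $\phi_{CQ}\to1$ if $\tau\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $W_i=\xi_i-\xi_i'$. Up to $o_P(1)$, the statistic $nU_{CQ}/F$ equals $\sqrt8\tau+S$, where $g=W_1^TW_2/F$ and $\psi=2\sqrt n\,W_1^T\delta/F$. Lemma \ref{lem:chaos} applies by [B2] and \eqref{eq:ui}, so along a subsequence $nU_{CQ}/F$ has an atomless limit. By \eqref{eq:basic} and Lemma \ref{lem:crit}, both critical values, multiplied by $n/F$, tend to the same constant. Both claims follow.

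(b) By Schoenberg's theorem, $2k(0)-2k(x-y)=\|\mathsf e(x)-\mathsf e(y)\|^2$ for a map $\mathsf e$ into a Hilbert space. Thus $h_{12}=\langle E_1,E_2\rangle$ with $E_i=\mathsf e(X_i)-\mathsf e(Y_i)$, and $\|\E E_1\|^2=\mu_k$. The covariance operators of $\mathsf e(X_1)$ and $\mathsf e(Y_1)$ each have Hilbert--Schmidt norm $\|\tilde k\|_2$. The Hoeffding decomposition now gives
\[
\Var U_k\le\frac{8\mu_k\|\tilde k\|_2}{n}+\frac{16\|\tilde k\|_2^2}{n^2},\qquad \|U_k^\sigma\|_2\le\frac2n\big(\mu_k+2\|\tilde k\|_2\big).
\]
So $U_k/\mu_k\to1$ in probability, while the critical value is $o_P(\mu_k)$ by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cq}]
If $\tau\to\infty$, use part (b). In the local case, [B5] gives $\|\psi\|_2\to0$ and $\|g\|_\op=2\lambda/F\to0$ in the proof of part (a). Since $\|g\|_2=2$, the limit of $J$ is $N(0,8)$.
\end{proof}

\subsection{Moment bounds and the mean of gMMD}

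Let $\varphi$ be the characteristic function of $\xi$. Part (c) below bounds the lower tail of $\|\xi\|^2$ exponentially, although $Z$ may have heavy tails. This is what permits small bandwidths. Note that $\kappa(at)\le\max(1,a^2)\kappa(t)$.

\begin{lemma}\label{lem:mom}
Assume [B4].
\begin{enumerate}
\item[(a)] $\|x^T\xi\|_p\le C\sqrt\lambda\,\|x\|$ for all $x$, and $\|V\|_p\le CF$.
\item[(b)] $\E\,m\big(t(\|\xi\|^2-T)\big)\le C\kappa(t)$ for all $t>0$.
\item[(c)] For $q\ge1$ and $t\lambda\le c_q$, we have $\E|\varphi(\sqrt tN)|^q\le2\exp\{-qtT/2+C_q\kappa(t)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Marcinkiewicz--Zygmund and Minkowski inequalities give $\|y^TZ\|_p\le C\|y\|$. Conditioning on $Z'$ then gives $\|V\|_p^2\le C\sum_j\|(\Pi Z')_j\|_p^2\le CF^2$.

(b) Write $t(\|\xi\|^2-T)=A+B$, where $B$ is the centered sum of those terms $t\Pi_{jj}Z_j^2$ that exceed $1$. Then $\E A^2\le C\kappa(t)$ and $\E|B|\le2\kappa(t)$. Now use $m(A+B)\le4A^2+2|B|$.

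(c) We have $\cos y\le1-y^2/2+m(y)^2$. Let $Z_j^*$ be the difference of two independent copies of $Z_j$, and let $x=\sqrt t\,\Gamma^TN$. Then
\[
|\varphi(\sqrt tN)|^2=\prod_j\E_Z\cos(x_jZ_j^*)\le\exp(-\|x\|^2+G^2),\qquad G^2:=\sum_j\E_Z\,m(x_jZ_j^*)^2 .
\]
As $m$ is $2$-Lipschitz, $G$ is a $\sqrt{8t\lambda}$-Lipschitz function of $N$. As $x_j\sim N(0,t\Pi_{jj})$ and $m(y)^2=m(y^2)$, we have $\E G^2\le C\kappa(t)$. Gaussian concentration gives $\E e^{qG^2}\le4e^{2q\E G^2}$ for $t\lambda\le c_q$. Also
\[
\E e^{-q\|x\|^2}=\det(I+2qt\Sigma)^{-1/2}\le\exp(-qtT+q^2t^2F^2).
\]
Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ass}]
(a) Lemma \ref{lem:mom}(a) gives [B2]. By Lemma \ref{lem:mom}(b), with $t_j^2=T/\Pi_{jj}\ge T/F$,
\[
\Var\|\xi\|\le\E(\|\xi\|-\sqrt T)^2\le CT\kappa(1/T)=\frac{CF^2}T+C\sum_j\Pi_{jj}\,\E\min\Big(Z_j^2,\frac{Z_j^4}{t_j^2}\Big).
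\]
By the tail condition, the last expectation is $o(1/t_j)$ uniformly in $j$. Finally, $\sum_j\Pi_{jj}^{3/2}\le\sqrt T\,F$.

(b) For Gaussian noise, $\E R^{-1}=\int_0^\infty\E e^{-aR}\,da\le\int_0^\infty(1+2a\lambda/T)^{-T/(2\lambda)}da=O(1)$, and $R\to1$ in probability. If $p=4$, then $\kappa(t)\le Ct^2\lambda T$. Lemma \ref{lem:mom}(c) with $t=c/\lambda$ gives $\Pb(R\le1/2)\le e^{tT/2}\,\E|\varphi(\sqrt tN)|^2\le2e^{-c'T/\lambda}$. This is $o(\sqrt{F/(nT)})$.

(c) Their trace conditions are $F=o(T)$ and [B5]. Their moment factorization gives $\E V^4\le CF^4$ and $\Var\|\xi\|\le\Var(\|\xi\|^2)/T\le CF^2/T$. Their concentration assumption makes $\Pb(R\le1/2)$ exponentially small in a power of $d$, while $nT/F$ is polynomial in $d$.
\end{proof}

We normalize the Gaussian kernel as $k_\theta=K/\theta$, with mean $\mu_\theta$ and increment $\Delta_\theta$, where
\[
K(w)=e^{\theta T-\theta\|w\|^2/2},\qquad b=e^{\theta(T-\|\xi\|^2)/2},\qquad K(W)=bb'e^{\theta V},
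\]
and $b'$ is the copy of $b$ built from $\xi'$. By Jensen's inequality, $\E b\ge1$ and $\E K(W)\ge1$. Put $\omega=e^{\theta T}|\varphi(\sqrt\theta N)|^2$.

Call $\theta$ \emph{tame} if $\theta\lambda\to0$ and either $\theta T=O(1)$, or [B4] holds and $\kappa(\theta)=O(1)$. For tame $\theta$ and each fixed $q$,
\begin{equation}\label{eq:E}
\|b\|_q+\sup_x\|K(W+x)\|_q+\|\omega\|_2=O(1).
\end{equation}
In the first case these variables are bounded. In the second, \eqref{eq:E} follows from Lemma \ref{lem:mom}(c) and the identity $e^{-t\|w\|^2/2}=\E e^{i\sqrt tN^Tw}$.

\begin{lemma}\label{lem:mean}
Assume [B1], and let $\theta$ be tame.
\begin{enumerate}
\item[(a)] $\|\Delta_\theta\|_2\le C(\sqrt\lambda\|\delta\|+\|\delta\|^2)$.
\item[(b)] $\mu_\theta\ge c\min(\|\delta\|^2,1/\theta)$.
\item[(c)] If $\theta\|\delta\|^2\to0$, then $\mu_\theta=\|\delta\|^2(\E K(W)+o(1))$.
\end{enumerate}
\end{lemma}

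\begin{proof}
Let $W_t=W+t\delta$ for $|t|\le1$. Either boundedness of $K$, or \eqref{eq:E} with H\"older's inequality and Lemma \ref{lem:mom}(a), gives
\begin{equation}\label{eq:KW}
\E\big[(K(W_t)+K(W_t)^2)(W_t^T\delta)^2\big]\le C(\lambda\|\delta\|^2+\|\delta\|^4).
\end{equation}
Part (a) follows, because
\begin{equation}\label{eq:Delta}
\Delta_\theta=\int_0^1K(W_t)\,W_t^T\delta\,dt .
\end{equation}

For (b), the Fourier identity gives $\mu_\theta=(2/\theta)\,\E[\omega(1-\cos(\sqrt\theta N^T\delta))]$. The event $1-\cos(\sqrt\theta N^T\delta)<\eps\min(1,\theta\|\delta\|^2)$ has probability at most $C\sqrt\eps$. Since $\E\omega=\E K(W)\ge1$ and $\|\omega\|_2=O(1)$, the expectation of $\omega$ on the complement is at least $1/2$ for a small fixed $\eps$.

For (c), the function $y(t)=\E K(W_t)$ is even and bounded. By \eqref{eq:KW},
\[
y''(t)=-\theta\|\delta\|^2y(t)+\theta^2\,\E[K(W_t)(W_t^T\delta)^2]=-\theta\|\delta\|^2(y(t)+o(1)).
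\]
Hence $y(t)=y(0)+o(1)$ uniformly in $t$. Integrating twice gives the claim, as $\mu_\theta=2(y(0)-y(1))/\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:median}}

Let $u=\|\xi\|^2/T$ and $u'=\|\xi'\|^2/T$, and put $\bar u=(u+u')/2$, so that $R=\bar u-V/T$. By [B3],
\[
\varrho:=\E(\sqrt u-1)^2=2(1-\E\sqrt u)\le2\Var\|\xi\|/T=o(F/T).
\]
Therefore $u$ and $R$ tend to $1$ in probability, and
\begin{equation}\label{eq:shell}
\Pb(R\le1/2)\le2\Pb(u\le3/4)+\Pb(|V|\ge T/4)\le C\varrho+16F^2/T^2=o(F/T).
\end{equation}

\subsubsection*{Step (i): Linearizing the kernel}

Let $\mathcal C_L$ be the class of continuous functions on $[0,\infty)$ that are $C^2$ on $(0,\infty)$ and satisfy $|f'(r)|+r|f''(r)|\le L(1+r^{-1/2})$. Admissible functions lie in such a class, because $f'$ is decreasing and convex, so that $r|f''(r)|\le2f'(r/2)$.

\begin{lemma}\label{lem:radial}
Under [B1]--[B3], uniformly over $f\in\mathcal C_L$:
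\begin{enumerate}
\item[(a)] $\|\tilde k_f-f'(1)V\|_2=o(F)$;
\item[(b)] $\|\Delta_{k_f}\|_2\le C(\sqrt F\|\delta\|+\|\delta\|^2)$;
\item[(c)] in the local case, $\|\Delta_{k_f}-f'(1)W^T\delta\|_2=o(F/\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bound
\begin{equation}\label{eq:lip}
|f(r)-f(r')|\le L|r-r'|+2L|\sqrt r-\sqrt{r'}|,
\end{equation}
whose right side is at most $5L|r-r'|$ when $r\ge1/4$.

(a) Write $k_f(W)=-Tf(\bar u)+T(f(\bar u)-f(R))$. Up to terms removed by double centering, $f(\bar u)$ equals
\[
\frac14\int_1^u\!\!\int_1^{u'}f''\Big(\frac{x+y}2\Big)\,dy\,dx .
\]
The integrand is at most $L((xy)^{-1/2}+(xy)^{-3/4})$ in absolute value. So this expression is bounded by $5L|\sqrt u-1||\sqrt{u'}-1|$, and the first term contributes at most $5LT\varrho=o(F)$.

Now consider $T(f(\bar u)-f(R))-f'(1)V$. On $\{\bar u\ge1/4\}$ it is $V$ times a bounded factor that tends to zero in probability. It contributes $o(F)$ by [B2]. On $\{\bar u<1/4\}$ it is $O(T)$, because $|V|/T\le\bar u$. That event has probability at most $\Pb(u<1/2)^2\le C\varrho^2$, so it contributes $O(T\varrho)=o(F)$.

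(b), (c) We have $\Delta_{k_f}=T(f(R+\iota)-f(R))$, where $T\iota=W^T\delta+\|\delta\|^2/2$. Also $|\sqrt{R+\iota}-\sqrt R|\le\|\delta\|/\sqrt{2T}$. By \eqref{eq:lip},
\[
|\Delta_{k_f}|\le5LT|\iota|+2L\sqrt T\,\|\delta\|\,\mathbb I(R<1/4).
\]
The last term has $L^2$ norm $o(\sqrt F\|\delta\|)$ by \eqref{eq:shell}. This gives (b). In the local case $\iota\to0$ in probability. On $\{R\ge1/4\}$, the difference $\Delta_{k_f}-f'(1)T\iota$ is then $T\iota$ times a bounded $o_P(1)$ factor. Now \eqref{eq:ui} gives (c).
\end{proof}

\subsubsection*{Step (ii): The mean}

For admissible $f$, \eqref{eq:adm} gives $\mu_{k_f}=\int\mu_{a/T}\,\pi(da)$, where $\mu_0=\|\delta\|^2$ and every $\mu_\theta\ge0$. The measures $\pi$ are tight, since $\int e^{a/2}\pi(da)=f'(1/2)\le\sqrt2L$. For bounded $a$, the value $\theta=a/T$ is tame and $\E K(W)=\E e^{a(1-R)}\to1$. Lemma \ref{lem:mean} holds along all sequences, hence uniformly for bounded $a$. It yields
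\begin{equation}\label{eq:mulow}
\mu_{k_f}\ge c\min(\|\delta\|^2,T),\qquad\text{and in the local case}\quad\mu_{k_f}\ge(1-o(1))\|\delta\|^2 .
\end{equation}

For an upper bound, symmetry of $W$ and $\cosh\ge1$ give $\E K(W+\delta)\ge e^{-\theta\|\delta\|^2/2}\,\E K(W)$. Integrating against $\pi$, with $e_\delta=\|\delta\|^2/(2T)$,
\[
\mu_{k_f}\le2T\,\E[f(R+e_\delta)-f(R)].
\]
Take the local case. The event $\{R>1/2\}$ contributes at most $\|\delta\|^2\,\E[f'(R);R>1/2]=\|\delta\|^2(1+o(1))$. If $f'(0+)=O(1)$, its complement contributes $o(\|\delta\|^2)$. In general, on the complement,
\[
f(R+e_\delta)-f(R)\le\frac{2Le_\delta}{\sqrt{R+e_\delta}}\le\frac{CF/(nT)}{\sqrt{R+F/(nT)}} .
\]
Thus either hypothesis in part (b) gives $\mu_{k_f}=\|\delta\|^2+o(F/n)$.

\subsubsection*{Step (iii): Deterministic kernels}

In the local case, Lemma \ref{lem:radial} gives \eqref{eq:L}, hence \eqref{eq:lin}. Step (ii) and Lemma \ref{lem:compare}(a) then give both claims of part (b). If $\tau\to\infty$, then $n\mu_{k_f}/\|\tilde k_f\|_2\ge c\min(\tau,nT/F)\to\infty$. So both tests reject with probability tending to one.

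\subsubsection*{Step (iv): The median heuristic}

Both $\|W\|^2/(2T)$ and $\|W+\delta\|^2/(2T+\|\delta\|^2)$ tend to $1$ in probability. By Markov's inequality, the same approximations hold for all but an $o_P(1)$ fraction of the sample pairs. So the median $\hat\gamma^2$ lies in $[T,3T+2\|\delta\|^2]$ with probability tending to one.

Suppose first that $\|\delta\|^2=O(T)$. Then $\hat a=2T/\hat\gamma^2$ lies in a fixed interval $[c,2]$. Let $f_a(r)=(1-e^{-ar})e^a/a$. The functions $\partial_af_a$ lie in one class $\mathcal C_L$. Their $r$-derivative is $(1-r)e^{a(1-r)}$, which vanishes at $r=1$. For any smooth process $A_a$ we have $\sup_a|A_a|\le|A_2|+\int_c^2|\partial_aA_a|\,da$. Apply this together with \eqref{eq:basic} and Lemma \ref{lem:radial}.

In the local case, it shows that \eqref{eq:lin} holds uniformly in $a$. By Step (ii), the means are uniformly $\|\delta\|^2+o(F/n)$, so Lemma \ref{lem:compare}(a) applies at $\hat a$. If $\tau\to\infty$, it shows that
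\[
\sup_a|U_{k_{f_a}}-\mu_{k_{f_a}}|+\sup_a|U^\sigma_{k_{f_a}}|=O_P\Big(\frac Fn+\frac{\sqrt F\|\delta\|+\|\delta\|^2}{\sqrt n}\Big)=o_P(\|\delta\|^2).
\]
The means are at least $c\|\delta\|^2$ by \eqref{eq:mulow}, so the power tends to one.

Suppose finally that $\|\delta\|^2/T\to\infty$, and use the kernel $e^{-\|w\|^2/\hat\gamma^2}\in[0,1]$. Its value is at least $e^{-x}$ on most within-sample pairs and at most $e^{-y}$ on most between-sample pairs, where $x=3T/\hat\gamma^2\le3$ and $y=\|\delta\|^2/(2\hat\gamma^2)\ge1/6$. As $y/x\to\infty$, we get $U\ge c-o_P(1)$. Since $|h_{ij}|\le2$, the critical value is $O(1/n)$. \qed

\subsection{Proof of Theorem \ref{thm:small}}

Write $\kappa=\kappa(\theta)$. Since $\theta^2F^2\le\kappa=o(\theta F)$, both $\theta F$ and $\kappa$ tend to zero, and $\theta$ is tame. We first show that
\begin{equation}\label{eq:varb}
\E(b-1)^2\le C\kappa .
\end{equation}
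On $\{b\le2\}$ we have $(b-1)^2\le4m(\log b)$, and Lemma \ref{lem:mom}(b) applies. For the rest, take $a=c/\sqrt\kappa$ with $c$ small. Then $a\theta\lambda\le c$ and $\kappa(a\theta)\le c^2$, so Lemma \ref{lem:mom}(c) gives $\E b^a\le C$. Hence $\E[b^2;b>2]\le C2^{-a}=O(\kappa)$, which proves \eqref{eq:varb}.

Next,
\[
k_\theta(W)=\frac{bb'}\theta+V\int_0^1bb'e^{t\theta V}\,dt .
\]
The integral tends to $1$ in probability and is at most $\max(bb',K(W))$. By \eqref{eq:E}, it tends to $1$ in every $L^q$. Since $\|V\|_p\le CF$, H\"older's inequality gives
\[
\|\tilde k_\theta-V\|_2\le\Var(b)/\theta+o(F)=o(F).
\]

In the local case $\theta\|\delta\|^2\to0$, and likewise $K(W+t\delta)\to1$ in every $L^q$, uniformly for $t\in[0,1]$. Then \eqref{eq:Delta} and Lemma \ref{lem:mom}(a) give the second half of \eqref{eq:L}. Lemma \ref{lem:mean}(c) gives $\mu_\theta=\|\delta\|^2(1+o(1))$, and Lemma \ref{lem:compare}(a) concludes. If $\tau\to\infty$, then $n\mu_\theta/\|\tilde k_\theta\|_2\ge c\min(\tau,n/(\theta F))\to\infty$, and Lemma \ref{lem:compare}(b) concludes.

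Finally, if $p=4$ then $\kappa\le C\theta^2F^2$, which is $o(\theta F)$ when $\gamma^2/F\to\infty$. \qed

\subsection{Proofs of Theorem \ref{thm:exact} and Corollary \ref{cor:tails}}

Here $s\le\kappa(\theta)=O(1)$, so $\theta$ is tame by [B5]. Let $B=b/\E b$, so that $v=\Var B=O(1)$. Pass to a subsequence on which $s$, $v$, $\tau$ and the law of $B$ converge, and on which $\rho=v/\sqrt s$ converges in $[0,\infty]$.

\subsubsection*{Step (i): Inner products decouple from norms}

Let $\chi$ be bounded and continuous with $\E\chi(N_1)=0$. We claim that the kernel $\chi(V/F)$ has operator norm tending to zero on $L^2$ of the law of $\xi$. The fourth power of this norm is at most
\[
\E\Big(\E\big[\chi(\xi_1^T\xi/F)\,\chi(\xi_2^T\xi/F)\,\big|\,\xi_1,\xi_2\big]\Big)^2 .
\]
Given $\xi_1,\xi_2$, the pair $(\xi_1^T\xi,\xi_2^T\xi)/F$ is a sum of independent vectors, with covariance entries $\xi_i^T\Sigma\xi_j/F^2$. The off-diagonal entry has second moment $\Tr\Sigma^4/F^4\to0$. Note that $\sum_j((\Pi^2)_{jj}/F^2)^{p/2}\le(\lambda/F)^{p-2}\to0$. So the diagonal entries tend to $1$ in probability, by Lemma \ref{lem:mom}(b) applied to $\Sigma^{1/2}\xi$ with $t=F^{-2}$. The same sum bounds, up to a constant, the expected Lyapunov ratio $\E\sum_j|(\Gamma^T\xi_i)_j/F|^p$.

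The pair is therefore conditionally asymptotically standard normal, in probability, and the claim follows. In particular, $(B,B',V/F)$ converges weakly to a triple of independent variables, the last being standard normal.

\subsubsection*{Step (ii): The centered kernel}

Put $c_\theta=(\E b)^2e^{s/2}$ and $\chi_s(x)=(e^{\sqrt sx-s/2}-1)/\sqrt s$, with $\chi_0(x)=x$. We have the exact identity
\[
K(W)/c_\theta=BB'+\sqrt s\,G,\qquad G=BB'\chi_s(V/F).
\]
Since $|G|\le(|V|/F+\sqrt s)(bb'+K(W))$, the variables $G$ are bounded in $L^{p'}$ for $2<p'<p$. By Step (i),
\[
\E G\to0,\qquad\|G\|_2^2=\varsigma^2+o(1),\qquad\varsigma^2:=(1+v)^2(e^s-1)/s .
\]
For any $\eps>0$, the kernel $G$ is eventually within $\eps$ in $L^2$ of $\min(B,M)\min(B',M)\chi(V/F)$, for some constant $M$ and some $\chi$ as in Step (i). Hence $\|G\|_\op\to0$, and double centering changes $G$ by $o(1)$ in $L^2$. Thus $\E K(W)/c_\theta\to1$, and
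\begin{equation}\label{eq:split}
\frac{\tilde k_\theta}{c_\theta F}=\frac{(B-1)(B'-1)}{\sqrt s}+\tilde G .
\end{equation}

\subsubsection*{Step (iii): The power}

Let $c_n=\sqrt8\,c_\theta F(1+\rho)$. The first kernel in \eqref{eq:split} has rank at most one and eigenvalue $\rho$. Its $q$-th moment is $O(s^{-q/2})$ for every $q$, so $ns^{1+c}\to\infty$ gives the Lindeberg condition of Lemma \ref{lem:chaos}. The square of the second kernel is uniformly integrable. So Lemma \ref{lem:chaos} applies to $h^0/c_n$.

Compressing $\tilde G$ to the orthogonal complement of $B-1$ changes it by $o(1)$ in $L^2$. After this, the two kernels contribute independently to $J$, and the second contribution is asymptotically normal. Hence $J(h^0/c_n,0)$ has the same weak limit as $\zeta/(1+\rho)$.

By Lemma \ref{lem:mean}, $\|\Delta_\theta\|_2=o(F/\sqrt n)$ and $n\mu_\theta/c_n=\tau/(1+\rho)+o(1)$. Now \eqref{eq:basic} and Lemmas \ref{lem:chaos} and \ref{lem:crit} give $\phi_\gamma=\beta_{s,v}(\tau)+o(1)$.

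If $\rho\to\infty$, the shift $\tau/(1+\rho)$ vanishes and the power tends to $\alpha$. Otherwise, since $\varsigma\ge1$, the limit of $\zeta$ is a standard normal plus independent noise. This noise vanishes exactly when $s\to0$ and $\rho\to0$. When it does not, the limiting power is that of a level-$\alpha$ test of $N(0,1)$ against $N(\tau,1)$ other than the Neyman--Pearson test. It is therefore strictly less than $\Phi(\tau-z_\alpha)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:tails}]
Here $T=d$, $F=\sqrt d$ and $\lambda=1$. By independence, $v\ge d\,\Var(e^{-Z^2/\gamma^2})$. For large $\gamma$, the variable $e^{-Z^2/\gamma^2}$ exceeds $1/2$ with probability at least $3/4$, and it is below $1/e$ when $|Z|>\gamma$. Hence
\begin{equation}\label{eq:v}
v/\sqrt s\ge c\sqrt d\,\gamma^2\,\Pb(|Z|>\gamma).
\end{equation}
In (a), sufficiency follows from Proposition \ref{prop:ass}(a) and Theorem \ref{thm:median}. If the tail condition fails, the right side of \eqref{eq:v} does not tend to zero at $\gamma^2=2d$. Theorem \ref{thm:exact} applies with $n=d^2$, because $s=1/d$ and $\kappa(\theta)\le s+\theta T$.

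In (b), $\kappa(\theta)\asymp d\gamma^{-\nu}$. So both $\kappa(\theta)/\sqrt s$ and the right side of \eqref{eq:v} have order $\sqrt d\,\gamma^{2-\nu}$. Apply Theorems \ref{thm:small} and \ref{thm:exact}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}}

The case $\gamma^2/F\to\infty$ follows from Theorem \ref{thm:small} and Proposition \ref{prop:cq}. Let $\lambda_j$ be the nonzero eigenvalues of $\Sigma$. If $s\to s_0\in(0,\infty)$, then $1+v=\prod_j(1+\theta\lambda_j)(1+2\theta\lambda_j)^{-1/2}\to e^{s_0/2}$. Theorem \ref{thm:exact} covers bounded $\tau$. For $\tau\to\infty$ the power tends to one, by \eqref{eq:split} and Lemmas \ref{lem:mean}(b) and \ref{lem:compare}(b). It remains to prove the bound for all tests and to treat $\theta F\to\infty$.

\subsubsection*{Step (i): A least favourable prior}

This step is the standard Bayesian argument \citep{IS}. Fix $\tau_1>\tau_0$. Take $\mu_P=-\mu_Q=\delta/2$ with $\delta\sim N(0,\sqrt8\,\tau_1\Sigma^2/(nF))$. By [B5], $\tau\to\tau_1$ in probability.

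The sufficient statistic $\bar X-\bar Y$ has eigencoordinates $\sqrt{2\lambda_j/n}\,N_j$ under the null. The prior multiplies their variances by $1+x_j$, where $x_j=\sqrt2\,\tau_1\lambda_j/F$. So, under the null, the likelihood ratio $\mathcal L$ of the mixture satisfies
\[
\log\mathcal L=\frac12\sum_j\Big[\frac{x_jN_j^2}{1+x_j}-\log(1+x_j)\Big]=\tau_1S-\frac{\tau_1^2}2+o_P(1),\qquad S:=\frac{nU_{CQ}}{\sqrt8F}.
\]
Here we used $(n-1)U_{CQ}=2\sum_j\lambda_j(N_j^2-1)+O_P(F/\sqrt n)$. Since $S$ is asymptotically standard normal, the weak limit of $\mathcal L$ has mean one, and $\mathcal L$ is uniformly integrable. For any test,
\begin{equation}\label{eq:bayes}
\underline\phi(\eta)\le\E_0[\eta\mathcal L]+o(1).
\end{equation}
The Neyman--Pearson lemma and $\tau_1\downarrow\tau_0$ give the bound for all tests.

If $\eta_\gamma$ and $S$ are asymptotically independent under the null, the right side of \eqref{eq:bayes} is at most $\alpha+o(1)$ for $\eta=\eta_\gamma$. The remaining steps prove this independence when $\theta F\to\infty$.

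\subsubsection*{Step (ii): Two quadratic forms in random signs}

At tiny bandwidths a few pairs may dominate gMMD, so no normal approximation is available. Instead we use the regularity lemma of \citet{DSTW}, in the following form proved by \citet{Kane}. For each $\eps\in(0,1/4)$ there is a number $M(\eps)$ such that every quadratic polynomial on $\{\pm1\}^n$ admits a decision tree of depth at most $M(\eps)$ with this property. With probability at least $1-\eps$, the polynomial restricted to a random leaf either has all influences at most $\eps$ times its variance, or has one fixed sign with probability at least $1-\eps$.

We also use the invariance principle of \citet{MOO}. For multilinear quadratic polynomials with bounded variance and vanishing maximal influence, replacing signs by standard normals changes the characteristic function by $o(1)$.

For a matrix $A$, let $A^H$ be obtained by setting the rows and columns in $H$ to zero.

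\begin{lemma}\label{lem:signs}
Let $A,B$ be symmetric $n\times n$ matrices with zero diagonal. Suppose that $2\|B\|_F^2\to1$, that $\|B\|_\op\to0$, and that for every fixed $M$, with the convention $0/0=0$,
\begin{equation}\label{eq:orth}
\max_{|H|\le M}|\langle A^H,B\rangle|/\|A^H\|_F\to0 .
\end{equation}
Then, for any thresholds $q_n$ and any real $t$,
\[
\E\big[\mathbb I(\sigma^TA\sigma>q_n)\,(e^{it\sigma^TB\sigma}-e^{-t^2/2})\big]\to0 .
\]
\end{lemma}

\begin{proof}
We may assume that $q_n$ is not attained. Apply the regularity lemma to $\sigma^TA\sigma-q_n$. Let $\eps\to0$ so slowly that $M(\eps)\|B\|_\op\to0$ and \eqref{eq:orth} holds with $M=M(\eps)$. It suffices to prove the claim conditionally on each leaf in an arbitrary sequence of good leaves.

Let $H$ be the set of coordinates fixed at the leaf, and let $Y_2=\sigma^TB^H\sigma$. The conditional $L^2$ distance from $\sigma^TB\sigma$ to $Y_2$ is at most $3|H|\|B\|_\op\to0$. The influences of $Y_2$ vanish, $2\|B^H\|_F^2\to1$, and $\|B^H\|_\op\to0$. So $Y_2$ is asymptotically standard normal. This settles leaves with almost constant sign.

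On the other leaves, the standardized restricted polynomial is $Y_1=\ell^T\sigma+\sigma^TA'\sigma$, where $A'$ is a multiple of $A^H$ and $\|\ell\|^2+2\|A'\|_F^2=1$. By invariance, applied to linear combinations of $Y_1$ and $Y_2$, we may replace $\sigma$ by $N$. Then, in $L^2$,
\[
\nabla Y_1\cdot\nabla Y_2=2\ell^TB^HN+4N^TA'B^HN\to0,\qquad\|\nabla Y_2\|^2\to2 .
\]
Indeed, both variances are $O(\|B\|_\op^2)$, and the first mean tends to zero by \eqref{eq:orth}.

We now argue as in the independence criteria for Gaussian chaos \citep[compare][]{NR}. Integration by parts gives $\E[Y_2\Psi]=\frac12\E[\nabla Y_2\cdot\nabla\Psi]$. So $\Theta(t)=\E e^{iyY_1+itY_2}$ satisfies $\Theta'(t)=-t\Theta(t)+o(1)$, locally uniformly in $t$. Hence $Y_1$ and $Y_2$ are asymptotically independent. All weak limits of $Y_1$ are atomless by Lemma \ref{lem:chaos}, so the independence extends to indicators of half-lines.
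\end{proof}

\subsubsection*{Step (iii): Small bandwidths}

Work under the null. Let $A_{ij}=h_{ij}$ for the kernel $e^{-\theta\|w\|^2/2}$, and let $B_{ij}=W_i^TW_j/(\sqrt8(n-1)F)$, both with zero diagonal. Swapping pairs according to $\sigma$ preserves the law of the data and the critical value. It turns $(\eta_\gamma,S)$ into $(\mathbb I(\sigma^TA\sigma>q),\,\sigma^TB\sigma)$, where $q$ depends only on the data. So it suffices to verify the hypotheses of Lemma \ref{lem:signs} in probability.

Since $\E(W_1^TW_2)^4\le CF^4$, we have $2\|B\|_F^2\to1$. Counting closed walks gives $\E\Tr B^4\le C(\Tr\Sigma^4/F^4+1/n)\to0$, so $\|B\|_\op\to0$.

Let $d_1,\dots,d_4$ be the squared distances in $h_{12}$. By [B5] and the Lindeberg theorem, the vector $((2T-d_l)/F)_l$ is asymptotically normal. The limit is nondegenerate, because the four inner products are uncorrelated with each other and with the squared norms. Since $\theta F\to\infty$, the largest of the four exponentials dominates the others, and
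\[
\frac{2}{\theta F}\big(\log|h_{12}|+\theta T\big)=\max_l\frac{2T-d_l}F+o_P(1).
\]
The right side has an atomless limit. Fix $\eps<1/2$, and choose $x<y$ with limiting upper tail probabilities $2\eps$ and $\eps$. Put $a_x=e^{-\theta T+\theta Fx/2}$, and define $a_y$ likewise. Then $a_x/a_y\to0$.

The fraction of pairs with $|A_{ij}|>a_y$ is a bounded U-statistic, so it tends to $\eps$ in probability. Deleting $M$ rows and columns removes only $O(n)$ pairs. So with probability tending to one, $\|A^H\|_F\ge a_yn\sqrt{\eps/2}$ for all $|H|\le M$. Splitting the entries at $a_x$ gives
\[
\frac{|\langle A^H,B\rangle|}{\|A^H\|_F}\le\Big(\sum_{i,j}B_{ij}^2\,\mathbb I(|A_{ij}|>a_x)\Big)^{1/2}+\frac{a_x\|B\|_F}{a_y\sqrt{\eps/2}} .
\]
By Cauchy--Schwarz, the sum has expectation at most $C\sqrt\eps+o(1)$. The last term is $o_P(1)$. Letting $\eps\downarrow0$ proves \eqref{eq:orth} in probability, and the theorem follows. \qed

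\end{document}
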